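\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\Z_{(p)}}

\begin{document}

\title{Supports of comodules and Landweber exact algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hovey and Strickland that the
comodules over a Landweber exact $BP_*$-algebra form a localization of the
category of $BP_*BP$-comodules that depends only on the height. The proof
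uses flat base change for supports and one comparison of coefficients. It
needs no structure theory of comodules, no stacks or descent, and no
classification of formal groups. The same method works over $MU_*$.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose $(A,\Gamma)$ is a flat graded Hopf algebroid. A graded $A$-algebra
$B$ is called \textbf{Landweber exact} if $M\mapsto B\otimes_AM$ preserves
exact sequences of $\Gamma$-comodules. This functor takes values in
comodules over $\Gamma_B=B\otimes_A\Gamma\otimes_AB$. The case of most
interest is $(A,\Gamma)=(BP_*,BP_*BP)$, where $\Gamma_B=E_*E$ if $B=E_*$ is
the coefficient ring of a Landweber exact homology theory. In this case, put
$v_0=p$ and $I_n=(v_k\mid 0\leq k<n)$ for $0\leq n\leq\infty$. The
\textbf{height} of a nonzero algebra $B$ is the supremum of the integers $n$
with $B/I_nB\neq0$.

The purpose of this paper is to give a simple proof of the main theorem of
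Hovey and Strickland~\cite[Theorems~C and~4.2]{HS}, which reads as follows.

\begin{main}\label{main-A}
Let $(A,\Gamma)=(BP_*,BP_*BP)$, and let $B$ be a Landweber exact $A$-algebra
of height $n\leq\infty$. For finite $n$, the category of graded
$\Gamma_B$-comodules is equivalent to the localization of graded
$\Gamma$-comodules with respect to the $v_n$-torsion comodules. For
$n=\infty$, it is equivalent to the category of all graded
$\Gamma$-comodules. In particular, it depends only on $n$.
\end{main}

For formal reasons, $\Gamma_B$-comodules are the localization of
$\Gamma$-comodules with respect to those $M$ for which $B\otimes_AM=0$. The
substance of the theorem is that this class of comodules depends only on the
height.

Hovey and Strickland prove this through a partial classification of
hereditary torsion theories. Their argument uses Landweber's theorem on
annihilators and primitives~\cite{Landweber-new}, the results of Johnson and
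Yosimura on torsion~\cite{JY}, the calculation of the primitives in
$BP_*/I_n$, and a transfinite induction. Naumann~\cite{Naumann} and
Hollander~\cite{Hollander} later gave geometric proofs, in which
$(B,\Gamma_B)$ is shown to present an open substack of the stack associated
to $(A,\Gamma)$; see also~\cite{Goerss}. That approach needs faithfully flat
descent, to pass between comodules and sheaves, and Lazard's classification
of formal groups over separably closed fields~\cite{Lazard}, to identify the
points of the stack.

We use none of these results. Instead we compute the support of
$B\otimes_AM$. For a homogeneous prime $Q$ of $B$, let $h(Q)$ be the largest
$h\leq\infty$ with $I_hB\subseteq Q$. The following theorem is proved in
Section~\ref{sec-support}.

\begin{main}\label{main-B}
Suppose $B$ is a Landweber exact $BP_*$-algebra and $M$ is a
$BP_*BP$-comodule. Then $Q$ is in the support of $B\otimes_{BP_*}M$ if and
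only if $I_{h(Q)}$ is in the support of $M$.
\end{main}

The largest value of $h(Q)$ is the height $n$ of $B$. So $B$ kills $M$
exactly when $M$ vanishes at the single prime $I_n$, and this condition does
not mention $B$. To prove Theorem~\ref{main-B}, we observe that the
polynomial ring $B\otimes_A\Gamma=B[t_1,t_2,\dotsc]$ is flat over both $B$
and $A$, and that its prime $Q[t_1,t_2,\dotsc]$ lies over $Q$ on one side
and over $I_{h(Q)}$ on the other.

The ingredients are classical, and our contribution is this way of combining
them. The formal step in Section~\ref{sec-local} is a condensed form of the
argument of~\cite[Sections~1 and~2]{HS}, which builds on
Gabriel~\cite{Gabriel}. The congruence~\eqref{eq-triangle} is the familiar
one behind both Lazard's theorem and the invariant prime ideal theorem of
Landweber and Morava~\cite{Landweber-ideals}. Indeed,
Proposition~\ref{prop-BP} is a version of the latter theorem, which we prove
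directly. For the relation between invariant primes and points of the stack,
see~\cite{HM}. Annihilators of elements of comodules were studied
in~\cite{Landweber-new}, and the comparison of $E(n)$ with $v_n^{-1}BP$ goes
back to~\cite{JY}.

Theorem~\ref{main-A} is deduced in Section~\ref{sec-equivalence}. In
Section~\ref{sec-global} we prove its analogue over $MU_*$. We do not
revisit the further results of~\cite{HS}, such as the classification of
torsion theories or the description of local comodules by Ext groups.

Throughout the paper, rings are graded-commutative, modules and comodules
are graded, and elements and ideals are homogeneous. Flatness is tested on
graded modules. The quotient of a ring by a prime is a commutative domain in
the ordinary sense, because an element $x$ of odd degree satisfies $2x^2=0$.

\section{Localization of comodules}\label{sec-local}

In this section we carry out the formal step, for any flat Hopf algebroid
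$(A,\Gamma)$ and Landweber exact $A$-algebra $B$. We use two basic facts
from~\cite[Appendix~A1]{Ravenel}. Comodules over a flat Hopf algebroid form
an abelian category, with kernels and cokernels computed on underlying
modules. Also, the \textbf{extended comodule} $\Gamma\otimes_AV$ on a module
$V$ satisfies $\Hom_\Gamma(M,\Gamma\otimes_AV)\cong\Hom_A(M,V)$.

Put $C=B\otimes_A\Gamma$, and consider the ring maps
\begin{equation}\label{eq-flat}
B\xrightarrow{\ \lambda\ }C\xleftarrow{\ \rho\ }A,
\qquad \lambda(b)=b\otimes1,\quad \rho(a)=1\otimes\eta_R(a).
\end{equation}
Both are flat. The first is a base change of $\eta_L$. For the second,
$V\mapsto C\otimes_AV$ is the extended comodule functor followed by
$B\otimes_A(-)$, and each of these is exact. It follows that
$\Gamma_B=C\otimes_AB$ is flat over $B$.

Write $\Phi M$ for the $\Gamma_B$-comodule $B\otimes_AM$, and let
\[
\cat{T}_B=\{M\mid \Phi M=0\}.
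\]
This class is closed under subobjects, quotients, extensions and sums; that
is, it is a \textbf{hereditary torsion theory}. A
\textbf{$\cat{T}_B$-equivalence} is a map with kernel and cokernel in
$\cat{T}_B$. As $\Phi$ is exact, these are just the maps that $\Phi$
inverts. A comodule $X$ is \textbf{local} if $\Hom_\Gamma(-,X)$ inverts all
$\cat{T}_B$-equivalences, and the \textbf{localization} with respect to
$\cat{T}_B$ is the full subcategory of local comodules.

\begin{theorem}\label{thm-local}
The functor $\Phi$ restricts to an equivalence from the localization of
$\Gamma$-comodules with respect to $\cat{T}_B$ to the category of
$\Gamma_B$-comodules.
\end{theorem}

\begin{proof}
For each $\Gamma_B$-comodule $N$, we construct a $\Gamma$-comodule $\Psi N$
and an isomorphism $e\colon\Phi\Psi N\to N$ such that
\begin{equation}\label{eq-adjoint}
\Hom_\Gamma(M,\Psi N)\to\Hom_{\Gamma_B}(\Phi M,N),
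\qquad u\mapsto e\circ\Phi u,
\end{equation}
is bijective for all $M$. If $N=\Gamma_B\otimes_BV$, take
$\Psi N=\Gamma\otimes_AV$, and let $e$ be the identification
$B\otimes_A\Gamma\otimes_AV=\Gamma_B\otimes_BV$. Then~\eqref{eq-adjoint} is
the usual bijection $\Hom_A(M,V)\cong\Hom_B(B\otimes_AM,V)$.

Any $N$ is the kernel of a map $d\colon N_0\to N_1$ of extended comodules:
embed $N$ by its coaction, and do the same for the cokernel. The
bijection~\eqref{eq-adjoint} for $N_1$ gives
$d'\colon\Psi N_0\to\Psi N_1$ with $e\circ\Phi d'=d\circ e$. Put
$\Psi N=\ker d'$. Exactness of $\Phi$ provides the isomorphism $e$ for $N$,
and left exactness of $\Hom$ shows that~\eqref{eq-adjoint} is bijective.

Thus $\Phi$ has a right adjoint $\Psi$ with invertible counit.
By~\eqref{eq-adjoint}, each $\Psi N$ is local. By the triangle identity,
$\Phi$ inverts the unit $M\to\Psi\Phi M$. If $M$ is local, the unit is
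therefore a $\cat{T}_B$-equivalence between local comodules, so it is an
isomorphism by Yoneda's lemma.
\end{proof}

\section{Supports of $BP_*BP$-comodules}\label{sec-support}

In this section we prove Theorem~\ref{main-B}. The \textbf{support}
$\Supp N$ of a module $N$ over a ring $S$ is the set of primes that contain
$\Ann(x)$ for some $x\in N$. It is closed under passage to larger primes,
and it is empty only when $N=0$. It suffices to let $x$ run over a set of
generators, since a product of elements outside a prime is outside that
prime.

If $\phi\colon S\to S'$ is flat, then tensoring the embedding of
$S/\Ann(x)$ in $N$ with $S'$ shows that $\Ann(1\otimes x)=\Ann(x)S'$. Hence,
for every prime $P$ of $S'$,
\begin{equation}\label{eq-base-change}
P\in\Supp(S'\otimes_SN)\iff\phi^{-1}P\in\Supp N.
\end{equation}

Given a prime $Q$ of an $A$-algebra $B$, define
\[
Q^\natural=\ker\bigl(A\xrightarrow{\ \eta_R\ }\Gamma\longrightarrow
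B/Q\otimes_A\Gamma\bigr).
\]
Theorem~\ref{main-B} is the conjunction of the next two propositions.

\begin{proposition}\label{prop-support}
Suppose $\eta_L$ makes $\Gamma$ a polynomial algebra over $A$ on generators
of even degree, and $B$ is Landweber exact. Then, for every
$\Gamma$-comodule $M$ and every prime $Q$ of $B$,
\[
Q\in\Supp(B\otimes_AM)\iff Q^\natural\in\Supp M.
\]
\end{proposition}

\begin{proposition}\label{prop-BP}
If $(A,\Gamma)=(BP_*,BP_*BP)$, then $Q^\natural=I_{h(Q)}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop-support}]
Write the coaction as $\psi(m)=\sum m'\otimes m''$, and let $\chi$ be the
conjugation of $\Gamma$. The $\Gamma$-linear map
\[
\Gamma\otimes_{\eta_L}M\to\Gamma\otimes_{\eta_R}M,
\qquad \gamma\otimes m\mapsto\sum\gamma m'\otimes m'',
\]
is an isomorphism, with inverse
$\gamma\otimes m\mapsto\sum\gamma\chi(m')\otimes m''$. Extending scalars
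from $\Gamma$ to $C$ gives an isomorphism of $C$-modules
\[
C\otimes_\lambda(B\otimes_AM)\cong C\otimes_\rho M.
\]
Now $C/QC=B/Q\otimes_A\Gamma$ is a polynomial ring over $B/Q$. So $P=QC$ is
prime, with $\lambda^{-1}P=Q$ and $\rho^{-1}P=Q^\natural$.
Apply~\eqref{eq-base-change} to $P$ and the two flat maps~\eqref{eq-flat}.
\end{proof}

For the second proposition we need the standard description of $BP_*BP$
from~\cite[Appendix~A2]{Ravenel}. We have $A=\Zp[v_1,v_2,\dotsc]$ and
$\Gamma=A[t_1,t_2,\dotsc]$; put $t_0=1$. As in~\cite{HS}, the $v_k$ are the
Araki generators, so the formal group law $F$ over $A$ has $p$-series
$\sum^F_{k\geq0}v_kx^{p^k}$. The series $\sum^F_{i\geq0}t_ix^{p^i}$ is an
isomorphism from $\eta_RF$ to $F$. It intertwines the two $p$-series, and
this is Ravenel's formula
\begin{equation}\label{eq-ravenel}
\sideset{}{^F}\sum_{i,k\geq0}t_i\,\eta_R(v_k)^{p^i}x^{p^{i+k}}
=\sideset{}{^F}\sum_{i,k\geq0}v_k\,t_i^{p^k}x^{p^{i+k}}.
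\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-BP}]
Put $h=h(Q)$, $R=B/Q$ and $R_j=R[t_1,\dotsc,t_j]$. We
read~\eqref{eq-ravenel} over $R\otimes_A\Gamma=R[t_1,t_2,\dotsc]$, writing
$w_k$ for the image of $\eta_R(v_k)$. In $R$ we have $v_k=0$ for $k<h$, and
$v_h\neq0$ if $h$ is finite. Comparing the lowest terms in $x$ gives $w_k=0$
for $k<h$, so $I_h\subseteq Q^\natural$. If $h=\infty$ we are done, because
$I_\infty$ is maximal. Otherwise, the same comparison gives $w_h=v_h$.

We show by induction on $j\geq1$ that
\begin{equation}\label{eq-triangle}
w_{h+j}\in v_ht_j^{p^h}-v_h^{p^j}t_j+R_{j-1}.
\end{equation}
Compare coefficients of $x^{p^{h+j}}$ in~\eqref{eq-ravenel}. Only the
summands with $k\geq h$ and $i+k\leq h+j$ matter. By induction their
coefficients lie in $R_{j-1}$, with three exceptions: $w_{h+j}$ and
$t_jv_h^{p^j}$ on the left, and $v_ht_j^{p^h}$ on the right. These three
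multiply $x^{p^{h+j}}$ itself, so they contribute additively, since
$F(y,z)\equiv y+z \bmod yz$. As the coefficients of $F$ lie in $R$, this
proves~\eqref{eq-triangle}.

The polynomial $v_ht_j^{p^h}-v_h^{p^j}t_j$ is not constant; when $h=0$ it is
a unit times $pt_j$. So $w_{h+j}$ is transcendental over the domain
$R_{j-1}$, which contains all the earlier $w_k$. Hence
$w_{h+1},w_{h+2},\dotsc$ are algebraically independent over $R$.

Finally, $A/I_h=K[v_{h+1},v_{h+2},\dotsc]$, where $K=\Zp$ if $h=0$ and
$K=\Fp[v_h]$ if $h>0$. Each nonzero homogeneous element of $K$ is a unit
times a power of $v_h$, and $w_h=v_h$ is nonzero in $R$. So $K$ maps
injectively into $R$, and therefore $A/I_h$ maps injectively into
$R[t_1,t_2,\dotsc]$.
\end{proof}

\section{The equivalence theorem}\label{sec-equivalence}

We can now identify $\cat{T}_B$ when $(A,\Gamma)=(BP_*,BP_*BP)$.

\begin{proof}[Proof of Theorem~\ref{main-A}]
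Every prime $Q$ of $B$ has $h(Q)\leq n$. The ideal $I_nB$ is proper, even
for $n=\infty$, when it is an increasing union of proper ideals. So some
prime has $h(Q)=n$. Since $I_h\subseteq I_n$ for $h\leq n$,
Theorem~\ref{main-B} gives
\[
B\otimes_AM=0\iff I_n\notin\Supp M.
\]
Thus $\cat{T}_B$ depends only on $n$, and we may compute it from any
Landweber exact algebra of that height. For finite $n$, the flat algebra
$v_n^{-1}A$ shows that $\cat{T}_B$ consists of the $v_n$-torsion comodules.
For $n=\infty$, the algebra $A$ shows that $\cat{T}_B=0$, so that every
comodule is local. Now apply Theorem~\ref{thm-local}.
\end{proof}

\begin{remark}
Suppose $B\to B'$ is a map of Landweber exact $A$-algebras of equal height.
Then $B\otimes_A(-)$ and $B'\otimes_A(-)$ are equivalences on the same
category of local comodules, so $B'\otimes_B(-)$ is an equivalence too. This
is the form of the theorem from which the change of rings isomorphisms
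of~\cite[Section~4]{HS} follow.
\end{remark}

\section{The integral case}\label{sec-global}

In this section we take $(A,\Gamma)=(MU_*,MU_*MU)$.
Theorem~\ref{thm-local} and Proposition~\ref{prop-support} apply as they
stand, so we need only compute $Q^\natural$ again.

We use the following standard facts about the Lazard ring
$A=\Z[x_1,x_2,\dotsc]$ and its formal group law $F$;
see~\cite[Appendix~A2]{Ravenel}.
\begin{enumerate}
\item[(a)] We have $\Gamma=A[b_1,b_2,\dotsc]$, where
$f(x)=x+\sum_{i\geq1}b_ix^{i+1}$ is an isomorphism from $\eta_RF$ to $F$.
Moreover, $\eta_R(x_i)\in c_ib_i+A[b_1,\dotsc,b_{i-1}]$, where $c_i=\pm l$
if $i+1$ is a power of a prime $l$, and $c_i=\pm1$ otherwise.
\item[(b)] Let $v_{p,k}$ be the coefficient of $x^{p^k}$ in $[p]_F(x)$. For
$k\geq1$, the $v_{p,k}$ can replace the $x_{p^k-1}$ as polynomial generators
of $A_{(p)}$.
\item[(c)] Over an $\Fp$-algebra, a nonzero $p$-series has the form
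$g(x^{p^h})$ with $g'(0)\neq0$.
\end{enumerate}
Put $I_{p,n}=(v_{p,k}\mid 0\leq k<n)$, and use these ideals to define the
\textbf{height at $p$} of a nonzero $A$-algebra as before.

\begin{proposition}\label{prop-MU}
Let $Q$ be a prime of an $A$-algebra $B$. If $B/Q$ has characteristic $0$,
then $Q^\natural=0$. If it has characteristic $p$, then
$Q^\natural=I_{p,h}$ for the largest $h\leq\infty$ with
$I_{p,h}B\subseteq Q$.
\end{proposition}

\begin{proof}
Put $R=B/Q$. Nonconstant elements of $R[b_1,b_2,\dotsc]$ are algebraically
independent over $R$ if the last variables they involve are distinct.
By~(a), the image of $\eta_R(x_i)$ has last variable $b_i$ whenever
$c_i\neq0$ in $R$. This settles characteristic $0$.

In characteristic $p$, the same applies to the $x_i$ for which $i+1$ is not
a power of $p$. The image $w_k$ of $\eta_R(v_{p,k})$ is the coefficient of
$x^{p^k}$ in $f^{-1}([p]_F(f(x)))$. If $h=\infty$, this series vanishes
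by~(c), and we are done by~(b). Otherwise, put $q=p^h$, $y=x^q$ and
$v=v_{p,h}$. By~(c), the series is
\[
f^{-1}\Bigl(g\Bigl(y+\sum_{i\geq1}b_i^qy^{i+1}\Bigr)\Bigr),
\qquad\text{where } g(y)=vy+\dotsb\in R[[y]].
\]
It begins with $vy$, so $w_k=0$ for $k<h$ and $w_h=v\neq0$. For $m\geq2$,
its coefficient of $y^m$ lies in
\[
vb_{m-1}^q-v^mb_{m-1}+R[b_1,\dotsc,b_{m-2}].
\]
So $w_{h+j}$ has last variable $b_{p^j-1}$ for $j\geq1$. Thus $\Fp[v]$
embeds in $R$, and the polynomial generators of $A/I_{p,h}$ over $\Fp[v]$
given by~(b) have images with distinct last variables.
\end{proof}

Let $\cat{T}^{(p)}_n$ be the class of comodules that are both $p$-torsion
and $v_{p,n}$-torsion, and let $\cat{T}^{(p)}_\infty=0$. We obtain the
equivalence of~\cite[Theorem~7.3]{HS}.

\begin{theorem}\label{thm-MU}
Suppose $B$ is a nonzero Landweber exact $MU_*$-algebra, of height $n_p$ at
each prime $p$. Then the category of $\Gamma_B$-comodules is equivalent to
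the localization of $MU_*MU$-comodules with respect to
$\bigoplus_p\cat{T}^{(p)}_{n_p}$. In particular, it depends only on the
heights $n_p$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-MU}, each $Q^\natural$ lies in some $I_{p,n_p}$.
Conversely, each $I_{p,n_p}$ lies in some $Q^\natural$, as we see by taking
$Q\supseteq I_{p,n_p}B$. So Proposition~\ref{prop-support} gives
\[
B\otimes_AM=0\iff I_{p,n_p}\notin\Supp M\text{ for all }p.
\]
Apply this to the flat algebra $v_{p,n}^{-1}A_{(p)}$, with the convention
$v_{p,\infty}=1$. It has height $n$ at $p$ and height $0$ at the other
primes, so $I_{p,n}\notin\Supp M$ if and only if $v_{p,n}^{-1}M_{(p)}=0$.
This condition for any $n$ implies the condition for $n=0$, which says that
$M$ is a torsion group, and then $M=\bigoplus_pM_{(p)}$. Hence
$\cat{T}_B=\bigoplus_p\cat{T}^{(p)}_{n_p}$, and Theorem~\ref{thm-local}
applies.
\end{proof}

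\end{document}
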